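# A short proof that conjugacy classes of fully irreducibles grow doubly exponentially

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich and Pfaff proved that, for $r\ge3$, the number $\mathfrak N_r(L)$ of conjugacy classes of fully irreducible elements of $\mathrm{Out}(F_r)$ with stretch factor at most $e^L$ grows doubly exponentially in $L$. We give a short proof. The lower bound, which is the hard direction, needs only Rouché's theorem and one trace computation on a finite graph. It is also stronger than the known bound. In a separate final section we show that it is sharp: $\log\mathfrak N_r(L)$ has order exactly $Le^{(r-2)L}$.

## 1. Introduction

Throughout, $F=F_r$ is the free group on $x_1,\dots,x_r$, and $r\ge3$. An element $\varphi\in\mathrm{Out}(F)$ is *fully irreducible* if no positive power of $\varphi$ fixes the conjugacy class of a nontrivial proper free factor. Its *stretch factor* is
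$$\lambda(\varphi)=\lim_{j\to\infty}\|\varphi^j(y)\|^{1/j},$$
where $\|\cdot\|$ is cyclically reduced length and $y$ is any conjugacy class that is not $\varphi$-periodic. Let $\mathfrak N_r(L)$ be the number of $\mathrm{Out}(F)$-conjugacy classes of fully irreducibles with $\log\lambda(\varphi)\le L$. Write $CV_r$ for Outer space.

**Theorem A** (Kapovich–Pfaff [KP, Theorem 1.1]). *For each $r\ge3$ there are $a,b,c>1$ such that, for all large $L$,*
$$c^{e^L}\le \mathfrak N_r(L)\le a^{b^L}.$$
*Therefore $CV_r/\mathrm{Out}(F)$ has at least $c^{e^L}$ equivalence classes of closed geodesics of length at most $L$.*

### Previous work

Hull and Kapovich [HK, Remark 3.3] proved the upper bound. For the lower bound in rank three they proposed the automorphisms $x_1\mapsto x_2\mapsto x_3\mapsto x_1w(x_2,x_3)$, but left open how to distinguish their conjugacy classes.

Kapovich and Pfaff proved the lower bound, and to my knowledge theirs is the only proof in the literature. They compose such automorphisms with twelve specially chosen Nielsen moves, rule out periodic Nielsen paths, compute Whitehead graphs, and apply a train track criterion for full irreducibility. To control conjugacy they count roses along an axis in Outer space. That step needs the lone axis theorem of Mosher and Pfaff [MP], which rests on Handel and Mosher's theory of axis bundles [HM].

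### What is new

Sections 2 and 3 give a complete proof of Theorem A. The lower bound (Section 2) uses no train tracks, Nielsen paths, Whitehead graphs or Outer space, and it quotes no theorem about $\mathrm{Out}(F)$. The new observation is that, for automorphisms like those above, traces on the homology of one cyclic cover *spell out the word $w$*, and conjugation only reindexes these traces by an affine map. The upper bound (Section 3) is the standard Perron–Frobenius count, included for completeness.

The same argument gives the lower bound in the following stronger theorem.

**Theorem B.** *For each $r\ge 3$ there are $C_1,C_2>0$ such that, for all large $L$,*
$$C_1\,Le^{(r-2)L}\le\log\mathfrak N_r(L)\le C_2\,Le^{(r-2)L}.$$

Its upper bound is proved in Section 4, which is not needed for Theorem A. Theorem B answers [KP, Question 6.1].

### Ideas from elsewhere

Our automorphisms are variants of those in [HK] and [KP]. Detecting irreducibility on homology is an idea of Gersten and Stallings [GS], and we locate roots as in Perron's irreducibility criterion for polynomials. Traces of lifts to a finite cover are classical in Nielsen fixed point theory [J]; related twisted invariants are used to study profinite conjugacy in [Li] and [HuK]. The filtration by short edges in Section 4 is a standard device, used for example in [B].

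## 2. The lower bound

Fix an integer $m\ge3$ and put
$$p=m^{r-1},\qquad q=m^{r-2},\qquad n=p+q=(m+1)q.$$
Let $W$ be the set of words $w=w_0w_1\cdots w_{n-1}$ consisting of $p$ letters $x_2$ and $q$ letters $x_3$. We read the index of $w_j$ modulo $n$. Placing one $x_3$ in each of $q$ consecutive blocks of $m+1$ letters shows that
$$|W|\ge(m+1)^q.$$

For $w\in W$ define
$$\Phi_w(x_i)=x_{i+1}\quad(1\le i<r),\qquad \Phi_w(x_r)=w\,x_1 .$$
This is an automorphism, because $x_2,\dots,x_r,wx_1$ is a basis of $F$. Let $\varphi_w$ be its outer class.

**Lemma 1.** *$\varphi_w$ is fully irreducible, and $\lambda(\varphi_w)\le 2m$.*

*Proof.* On $H_1(F)=\mathbb Z^r$, the automorphism acts by the companion matrix $M$ of
$$z^r-qz^2-pz-1 .$$
On the unit circle, $|z^r-qz^2-1|\le q+2<p=|pz|$. By Rouché's theorem, $M$ has exactly one eigenvalue of modulus at most $1$, counted with multiplicity. The same is then true of $M^j$ for every $j\ge1$.

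Suppose that $F=A*B$ with $A$ and $B$ nontrivial, and that $\varphi_w^j$ fixes the conjugacy class of $A$. Then $M^j$ is block triangular with respect to $H_1(A)\oplus H_1(B)$. The two diagonal blocks are integer matrices and $\det M^j=\pm1$, so each block has determinant $\pm1$. Hence each block has an eigenvalue of modulus at most $1$, a contradiction.

For the stretch factor, put $t=2m$ and give the letters $x_i^{\pm1}$ weight $t^{i-1}$. The word $wx_1$ has total weight
$$pt+qt^2+1=6m^r+1\le t^r.$$
So $\Phi_w$ multiplies the weight of every letter, and hence of every word, by at most $t$. Length is at most weight, so $\lambda(\varphi_w)\le t$. ∎

We now define the traces. Let $\varepsilon\colon F\to\mathbb Z/n$ send every $x_i$ to $1$, and let $K=\ker\varepsilon$. Since $w$ has length $n$, we have $\varepsilon\Phi_w=\varepsilon$, so $\Phi_w(K)=K$.

Put $\Psi_w=\Phi_w^{\,r-2}$ and write $\iota_g(y)=gyg^{-1}$. For $s\in\mathbb Z/n$, choose $g\in F$ with $\varepsilon(g)=s$ and set
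$$T_w(s)=\text{the trace of }\iota_g\Psi_w\text{ on }H_1(K).$$
This does not depend on the choice of $g$, because inner automorphisms of $K$ act trivially on $H_1(K)$. Below, $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

**Lemma 2.** *For every $s\in\mathbb Z/n$,*
$$T_w(s)=1-n\,[s=0]+(r-2)\,n\,[w_{-s}=x_3].$$
*In particular, the function $T_w$ determines $w$.*

*Proof.* From the definition of $\Phi_w$ we get $\Psi_w(x_1)=x_{r-1}$, $\Psi_w(x_2)=x_r$, and
$$\Psi_w(x_i)=\Phi_w^{\,i-3}(wx_1)=w(x_{i-1},x_i)\,x_{i-2}\qquad(3\le i\le r).$$
Here $w(x_{i-1},x_i)$ is $w$ with $x_2,x_3$ replaced by $x_{i-1},x_i$. So for $i\le 2$ the letter $x_i$ does not occur in $\Psi_w(x_i)$. For $i\ge3$ it occurs exactly at the positions where $x_3$ occurs in $w$.

Let $\Gamma$ be the cover of the rose corresponding to $K$. Its vertex set is $\mathbb Z/n$, and for each $i$ and $j$ it has an edge labelled $x_i$ from $j$ to $j+1$. Define $f_s\colon\Gamma\to\Gamma$ by sending the vertex $j$ to $j+s$, and the $x_i$-edge leaving $j$ to the path from $j+s$ that spells $\Psi_w(x_i)$. This path ends at $j+s+1$, as it should, because $\varepsilon\Psi_w=\varepsilon$.

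The map $f_s$ sends the loop at $0$ spelling $y\in K$ to the loop at $s$ spelling $\Psi_w(y)$. The latter is homologous to the loop at $0$ spelling $g\Psi_w(y)g^{-1}$. So $T_w(s)$ is the trace of $f_s$ on $H_1(\Gamma)$. The exact sequence
$$0\to H_1(\Gamma)\to C_1(\Gamma)\to C_0(\Gamma)\to\mathbb Z\to0$$
gives
$$T_w(s)=1-\operatorname{tr}(f_s\mid C_0)+\operatorname{tr}(f_s\mid C_1).$$

The trace on $C_0$ is the number of fixed vertices, which is $n[s=0]$. For $C_1$, let $E$ be the $x_i$-edge leaving $j$. The edge in position $l$ of the path $f_s(E)$, counting from $0$, leaves $j+s+l$. It equals $E$ exactly when $l\equiv-s \pmod n$ and its label is $x_i$. Thus $E$ contributes $1$ to the trace if $i\ge3$ and $w_{-s}=x_3$, and $0$ otherwise. There are $(r-2)n$ edges with $i\ge3$, and the formula follows. ∎

**Lemma 3.** *For each $w'\in W$, at most $n^2$ words $w\in W$ have $\varphi_w$ conjugate to $\varphi_{w'}$.*

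*Proof.* Suppose that $\Theta\in\mathrm{Aut}(F)$ and that $\Theta\Phi_w\Theta^{-1}$ equals $\Phi_{w'}$ up to an inner automorphism. Then
$$\varepsilon\Theta\Phi_w=\varepsilon\Phi_{w'}\Theta=\varepsilon\Theta .$$
Evaluating at $x_1,\dots,x_{r-1}$ shows that $\varepsilon\Theta$ takes the same value $u$ on all the $x_i$. So $\varepsilon\Theta=u\varepsilon$. Since $\varepsilon\Theta$ is onto, $u$ is a unit of $\mathbb Z/n$, and hence $\Theta(K)=K$.

Taking $(r-2)$nd powers gives $\Theta\Psi_w\Theta^{-1}=\iota_h\Psi_{w'}$ for some $h\in F$. Thus, for every $g\in F$,
$$\Theta\,(\iota_g\Psi_w)\,\Theta^{-1}=\iota_{\Theta(g)h}\,\Psi_{w'}.$$
Taking traces on $H_1(K)$ gives
$$T_w(s)=T_{w'}\bigl(us+\varepsilon(h)\bigr)\qquad\text{for all }s\in\mathbb Z/n.$$
There are at most $n^2$ pairs $(u,\varepsilon(h))$. Each pair determines $T_w$, and hence determines $w$ by Lemma 2. ∎

**Proof of the lower bounds in Theorems A and B.** For large $L$, take $m=\lfloor e^L/2\rfloor$. Lemmas 1 and 3 give $\mathfrak N_r(L)\ge |W|/n^2\ge(m+1)^q/n^2$. Therefore
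$$\log\mathfrak N_r(L)\ \ge\ m^{r-2}\log(m+1)-2\log n\ =\ \bigl(2^{2-r}+o(1)\bigr)\,Le^{(r-2)L}.$$
Since $r\ge3$, this gives $\mathfrak N_r(L)\ge c^{e^L}$ for every fixed $c>1$ and all large $L$. ∎

## 3. The upper bound, and the end of the proof of Theorem A

Put $k=3r-3$. A connected graph of rank $r$ with all valences at least $3$ has at most $k$ edges. So there are only finitely many such graphs, say $D$.

We use two standard facts about a fully irreducible $\varphi$ with stretch factor $\lambda$. Both are also taken as background in [KP].

* **Train tracks** ([BH, §1], Theorem 1.7 and its proof). On some such graph $G$, the element $\varphi$ is represented by a homotopy equivalence $f\colon G\to G$ that sends vertices to vertices and edges to nontrivial edge paths, and whose transition matrix is irreducible with Perron–Frobenius eigenvalue $\lambda>1$.
* **Axes** ([AK, §3]). There is a continuous $\varphi$-invariant line in $CV_r$, geodesic for the Lipschitz metric, along which $\varphi$ translates by $\log\lambda$.

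Let $\lambda\le e^L$, and take $f\colon G\to G$ as in the first fact. A Perron–Frobenius eigenvector gives positive edge lengths with $\ell(f(E))=\lambda\ell(E)$ for every edge $E$. Scale them so that the shortest edge has length $1$.

Any edge crossed by $f(E)$ has length at most $\lambda\ell(E)$. By irreducibility, every edge is reached from the shortest one in at most $k-1$ such steps. So every edge has length at most $\lambda^{k-1}$, and every path $f(E)$ consists of at most $\lambda^k\le e^{kL}$ edges. The graph $G$ and the paths $f(E)$ determine the conjugacy class of $\varphi$. Hence
$$\mathfrak N_r(L)\le D\,(2k+1)^{k e^{kL}}\le a^{b^L},\qquad\text{where } a=D(2k+1)^k,\quad b=e^k .$$

Finally, an axis of $\varphi$ projects to a closed geodesic of length $\log\lambda$ in $CV_r/\mathrm{Out}(F)$. By the definition in [KP], two closed geodesics are equivalent when they come from conjugate elements. So the last sentence of Theorem A follows from the lower bound. This completes the proof of Theorem A. ∎

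## 4. Complement: the lower bound is sharp

We now prove the upper bound in Theorem B. A point of $CV_r$ is a marked metric graph with all valences at least $3$ and with volume (total edge length) equal to $1$. The *core* of a finite connected graph of positive rank is obtained by repeatedly deleting valence-one vertices and their edges. A *rank-two core* in $G$ is a connected subgraph of rank $2$ that equals its own core. Let $\mu(G)$ be the least volume of a rank-two core in $G$.

Let $L\ge1$, let $\varphi$ be fully irreducible with $\lambda=\lambda(\varphi)\le e^L$, and fix an axis of $\varphi$. By the definition of the Lipschitz metric, at every point $G$ of the axis $\varphi$ is represented by a $\lambda$-Lipschitz map $G\to G$. We will count these maps at a well-chosen point.

**Lemma 4.** *Some point $G$ of the axis contains two distinct rank-two cores of volume $\mu(G)$.*

*Proof.* Suppose that at every point $G$ of the axis there is a unique rank-two core $H_G$ of least volume. The marking turns $\pi_1H_G$ into a conjugacy class $[A_G]$ of free factors of rank $2$. We show that $[A_G]$ is locally constant.

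A point $G'$ near $G$ contains a forest of small volume whose collapse gives the marked graph $G$, with slightly changed edge lengths. The preimage of $H_G$ in $G'$ is connected and has rank $2$. Its core $H'$ represents $[A_G]$ and has volume close to $\mu(G)$.

Any other rank-two core in $G'$ is not contained in this preimage. So it maps onto a connected subgraph of $G$ that has rank at least $2$ and is not contained in $H_G$. There are finitely many such subgraphs of $G$. Each has volume strictly greater than $\mu(G)$, since it either contains $H_G$ properly or contains a different rank-two core. Hence $H_{G'}=H'$ when $G'$ is close enough to $G$.

So $[A_G]$ is constant along the axis. Comparing $G$ with $G\cdot\varphi$ shows that $\varphi$ fixes $[A_G]$. Since $r\ge3$, this contradicts full irreducibility. ∎

Fix $G$ as in Lemma 4 and a $\lambda$-Lipschitz map $f\colon G\to G$ representing $\varphi$. Put $\mu=\mu(G)$ and $\Lambda=ke^L$. Let $\sigma$ be the length of a shortest embedded circle in $G$.

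**Lemma 5.** *We have $1/\sigma\le\Lambda^{k}$ and $1/\mu\le k\Lambda^{r-3}$.*

*Proof.* Let $G(t)$ consist of all vertices of $G$ and all edges of length at most $t$. For $d\in\{1,2\}$, let $G_d(t)$ be the union of the cores of those components of $G(t)$ that have rank at least $d$. These subgraphs increase with $t$. We claim that
$$\varnothing\ne G_d(t)\ne G\quad\Longrightarrow\quad G_d(t)\subsetneq G_d(\Lambda t).\tag{$*$}$$

Let $Y$ be a component of $G_d(t)$. The set $f(Y)$ has total length at most $\lambda kt\le\Lambda t$, so it misses an interior point of every edge longer than $\Lambda t$. Therefore $f|_Y$ can be homotoped into $G(\Lambda t)$. Since it is injective on $\pi_1$, it can be homotoped into a component of $G_d(\Lambda t)$.

If $G_d(\Lambda t)=G_d(t)$, this defines a self-map of the finite set of components. Take a periodic component $Y$. Then $A=\pi_1Y$ is a nontrivial proper free factor, and some automorphism representing a positive power of $\varphi$ maps $A$ into itself. The image is a free factor of $F$ contained in $A$, and hence is a free factor of $A$. It has the same rank as $A$, so it equals $A$. This contradicts full irreducibility and proves $(*)$.

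First take $d=1$. The graph $G_1(\sigma)$ is nonempty, and each application of $(*)$ adds an edge. So $G_1(\Lambda^{k-1}\sigma)=G$. Since $G$ has volume $1$, we get $1\le k\Lambda^{k-1}\sigma\le\Lambda^k\sigma$.

Now take $d=2$. Among graphs whose components are cores of rank at least $2$, a proper inclusion strictly increases $-\chi$, where $\chi$ is the Euler characteristic. This follows from the formula $-2\chi=\sum_v(\operatorname{valence}(v)-2)$. By Lemma 4, $G_2(\mu)$ properly contains a rank-two core, so $-\chi(G_2(\mu))\ge2$. Since $-\chi(G)=r-1$, at most $r-3$ applications of $(*)$ give $G_2(\Lambda^{r-3}\mu)=G$. Hence $1\le k\Lambda^{r-3}\mu$. ∎

**Proof of the upper bound in Theorem B.** Call an edge of $G$ *long* if its length is at least $\mu/k$. Let $S$ consist of all vertices and all the other edges. Then $S$ has volume less than $\mu$, so each component of $S$ has rank at most $1$.

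Choose a vertex $v$ and a maximal tree of $G$. They give a basis $\gamma_1,\dots,\gamma_r$ of $\pi_1(G,v)$ consisting of loops of length at most $2$. Join $v$ to $f(v)$ by a path $\alpha$ of length at most $1$. Let $\delta_i$ be the reduced edge loop at $v$ that represents $\alpha\,f(\gamma_i)\,\bar\alpha$. Its length is at most $2\lambda+2\le\Lambda$.

The automorphism $\gamma_i\mapsto\delta_i$ of $\pi_1(G,v)$ determines the conjugacy class of $\varphi$. The number of combinatorial possibilities for $(G,S,v,\gamma_1,\dots,\gamma_r)$ is bounded in terms of $r$. It remains to count the possibilities for each $\delta_i$.

By Lemma 5, the number of times that $\delta_i$ crosses a long edge is at most
$$k\Lambda/\mu\le J:=k^2\Lambda^{r-2}.$$
So $\delta_i$ is a concatenation of at most $J$ long edges and at most $J+1$ reduced paths in $S$. Each component of $S$ contains at most one circle. A reduced path in $S$ is therefore determined by its endpoints, the direction in which it runs around that circle, and its number of complete turns. The number of turns is at most $\Lambda/\sigma\le\Lambda^{k+1}$, again by Lemma 5.

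Thus each of the at most $2J+1$ pieces has $\Lambda^{O(1)}$ possibilities, and each $\delta_i$ has $\Lambda^{O(J)}$ possibilities, with implied constants depending only on $r$. Therefore
$$\log\mathfrak N_r(L)=O(J\log\Lambda)=O\bigl(Le^{(r-2)L}\bigr).\qquad∎$$

**The entropy question.** Kapovich and Pfaff [KP, Question 6.1] ask for the *principal entropy* $b$ and the *secondary entropy* $a$ of $\mathfrak N_r$, defined by
$$\log b=\limsup_{L\to\infty}\frac{\log\log\mathfrak N_r(L)}{L},\qquad \log a=\limsup_{t\to\infty}\frac{\log\mathfrak N_r(\log_bt)}{t}.$$
By Theorem B, the first upper limit is a limit and $b=e^{r-2}$. In particular, $b=e$ only when $r=3$. Also, $\log\mathfrak N_r(\log_bt)$ has order $t\log t$, so the secondary entropy is infinite for every $r\ge3$.
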